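\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{On completing many cyclic transversals to a latin square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a partial latin square of large odd order $n$ which is the union
of $k$ cyclically generated transversals. We show that $P$ completes to a
diagonally cyclic latin square if $n$ is prime and
\[
k\leq (n-2)/3-n^{39/40}.
\]
The constant $1/3$ is best possible. When $n$ is not required to be prime,
$k\leq n/4-n^{39/40}$ suffices. We also disprove Gr\"uttm\"uller's conjecture
that such a completion exists whenever $n$ is odd and $n\geq 3k-1$.
\end{abstract}

\section{Background information}\label{sec:back}

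A {\em partial latin square} of order $n$ is a set of (row, column, symbol)
entries from $\Z_n^3$, no two of which agree in more than one coordinate. It
is a {\em latin square} if it has $n^2$ entries. The {\em cyclic transversal}
generated by symbol $s$ in cell $(0,c)$ is the set
\[
\{(i,c+i,s+i)\mid i\in\Z_n\}.
\]
A latin square which is a union of cyclic transversals is {\em diagonally
cyclic}; this is possible only for odd $n$. Here is an example of order $5$,
with one cyclic transversal in bold.
\[
\begin{array}{|c|c|c|c|c|}
\hline
0 & {\bf 2} & 4 & 1 & 3\\ \hline
4 & 1 & {\bf 3} & 0 & 2\\ \hline
3 & 0 & 2 & {\bf 4} & 1\\ \hline
2 & 4 & 1 & 3 & {\bf 0}\\ \hline
{\bf 1} & 3 & 0 & 2 & 4\\ \hline
\end{array}
\]
By a {\em cyclic completion} of a partial latin square we mean a diagonally
cyclic latin square which contains it.

Alspach and Heinrich~\cite{alhe} asked whether $k$ prescribed transversals can
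always be completed to a latin square once the order is large in terms of $k$.
The recent theorem of Allsop, Bowtell, Lesgourgues and Petrova~\cite{ablp} on
sparse partial latin squares allows $k$ to be about $0.231n$, but the
completions it gives need not be cyclic. The cyclic version of the question is
due to Gr\"uttm\"uller~\cite{gr}. Let $C(k)$ be the least odd integer such
that, for all odd $n\geq C(k)$, every partial latin square of order $n$ made
up of $k$ cyclic transversals has a cyclic completion. Gr\"uttm\"uller proved
that $C(2)=3$ and that $C(k)\geq 3k-1$ for $k\geq 3$. He conjectured that a
cyclic completion exists for every odd $n\geq 3k-1$ (see also~\cite{kms}).

Cavenagh, H\"am\"al\"ainen and Nelson~\cite{chn} confirmed this for $k=3$ and
$n$ prime, and Kuhl, McGinn and Schroeder~\cite{kms} settled the case $k=3$ in
full. For larger $k$, the strongest result we know of is a special case of the
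random Hall--Paige theorem of M\"uyesser and
Pokrovskiy~\cite[Theorem~1.1]{mp}. It gives a cyclic completion when $n$ is
large and $k\leq n/(\log n)^K$, where $K$ is a very large absolute constant.

Here we allow $k$ to be linear in $n$. Let $q$ be the least prime divisor of
$n$, and put
\[
\kappa=\max\left\{\frac14,\ \frac13-\frac{2}{3q}\right\}.
\]
We prove (in Theorem~\ref{main}) that, for large odd $n$, a cyclic completion
exists whenever
\[
k\leq \kappa n-n^{39/40}.
\]
For a prime $p$, the three transversals of~\cite{chn} are thus replaced by
$p/3-O(p^{39/40})$ transversals, so that Gr\"uttm\"uller's conjecture is
asymptotically true for prime orders. For composite orders it is false. We
show (in Theorem~\ref{counter}) that it fails for $n=35,45,55,\dots$, and by a
margin linear in $n$. Together these results give
\[
10k/3-O(1)\leq C(k)\leq 4k+O(k^{39/40}).
\]
We do not determine the correct constant between $10/3$ and $4$, nor do we
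compute how large $n$ must be in Theorem~\ref{main}.

In Section~\ref{sec:equiv} we restate the problem as one of partitioning a set
of points into triples with sum zero. In Section~\ref{sec:almost} we cover
almost all of the points, using an inequality of Green and Ruzsa. The passage
from a linear programme to disjoint triples there is in the spirit of
Kahn~\cite{kahn}. In Section~\ref{sec:absorb} we deal with the remaining points
by the absorption method~\cite{rrs}. The use of trades between pairs with equal
sums comes from~\cite{mp}. Attaching a private absorber to each member of a
sparse family of small sets follows Delcourt and Postle~\cite{dp}, and routing
networks have been used for similar linking purposes in~\cite{klop}. The two
steps are combined in Section~\ref{sec:complete}, and the final two sections
contain the examples with no cyclic completion.

\section{Combinatorial equivalences}\label{sec:equiv}

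Let $G$ be an abelian group of order $n$, and let $G_1,G_2,G_3$ be disjoint
copies of $G$, whose elements we call {\em points}. A {\em triple} is a set of
three points $x\in G_1$, $y\in G_2$, $z\in G_3$ with $x+y+z=0$. Two distinct
triples share at most one point. For a set $S$ of points we write
$S_i=S\cap G_i$. We call $S$ {\em matchable} if it is a union of disjoint
triples, and {\em balanced} if $|S_1|=|S_2|=|S_3|$ and its points sum to $0$ in
$G$. Every matchable set is balanced.

Take $G=\Z_n$ with $n$ odd, and associate the triple $(c,s-c,-s)$ with the
cyclic transversal generated by symbol $s$ in cell $(0,c)$. Two distinct cyclic
transversals form a partial latin square precisely when they differ in $c$, in
$s$ and in $s-c$; that is, when their triples are disjoint. So diagonally
cyclic latin squares correspond to partitions of all $3n$ points into triples,
or equivalently to transversals of the addition table of $\Z_n$. As the
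elements of $\Z_n$ sum to $0$, we have the following.

\begin{lemma}\label{equiv}
Let $P$ be a partial latin square of odd order $n$ made up of $k$ cyclic
transversals, and let $V$ be the set of points outside the $k$ associated
triples. Then $V$ is balanced and $|V_1|=n-k$. Moreover, $P$ has a cyclic
completion if and only if $V$ is matchable.
\end{lemma}

We will twice use the following $2t+1$ integer vectors:
\begin{equation}\label{magic}
\begin{array}{ll}
(u,\ u-t,\ t-2u), & 0\leq u\leq t,\\[2pt]
(-u,\ t+1-u,\ 2u-t-1), & 1\leq u\leq t.
\end{array}
\end{equation}
Each has sum $0$, and each integer from $-t$ to $t$ occurs exactly once in each
position.

In Sections~\ref{sec:almost} to~\ref{sec:complete}, $G$ is any abelian group of
sufficiently large order $n$, and all implied constants are absolute. We define
$q$ and $\kappa$ as in Section~\ref{sec:back}. Thus $\kappa<1/3$, and either
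$\kappa=1/4$ or $3\kappa=1-2/q$. We set
\[
\eps=\tfrac12 n^{-1/40},
\]
and say that a set $W$ of points is {\em large} if
$|W_i|\geq(1-\kappa+\eps)n$ for $i=1,2,3$.

\section{How to cover almost all points via additive number theory}
\label{sec:almost}

We start from an extension of the theorems of Kneser and Pollard
(see~\cite{greenruzsa}, Section~6).

\begin{theorem}[Green and Ruzsa]\label{gr}
Let $A,B\subseteq G$, and let $r(g)$ be the number of pairs
$(a,b)\in A\times B$ with $a+b=g$. Let $h$ be the largest order of a proper
subgroup of $G$. For each positive integer $t\leq\min\{|A|,|B|\}$,
\[
\sum_{g\in G}\min\{t,r(g)\}\geq t\min\{n,\ |A|+|B|-h-t\}.
\]
\end{theorem}

Call three numbers {\em $\delta$-rich} if each is at least $\delta n$, and
either two of them sum to at least $(1+\delta)n$, or all three sum to at least
$(1+1/q+\delta)n$.

\begin{lemma}\label{rich}
Suppose that $\delta n\geq 10$ and that the sizes of $A\subseteq G_1$,
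$B\subseteq G_2$ and $C\subseteq G_3$ are $\delta$-rich. Then $A\cup B\cup C$
contains at least $\delta^2n^2/5$ triples.
\end{lemma}

\begin{proof}
If two of the sizes sum to at least $(1+\delta)n$, then each point of the third
set lies in at least $\delta n$ of the triples, and we are done. Otherwise,
apply Theorem~\ref{gr} with $t=\lfloor\delta n/2\rfloor$, noting that
$h\leq n/q$. The number of triples is
\begin{align*}
\sum_{z\in C}r(-z)&\geq\sum_{g\in G}\min\{t,r(g)\}-t(n-|C|)\\
&\geq t\min\{|C|,\ |A|+|B|+|C|-n-n/q-t\},
\end{align*}
which is at least $t\delta n/2\geq\delta^2n^2/5$.
\end{proof}

We also need the following case of the edge-colouring theorem of~\cite{mr}.

\begin{theorem}[Molloy and Reed]\label{mr}
Consider a family of $3$-sets, any two of which share at most one element, in
which each element lies in at most $D$ sets, where $D\geq 2$. The family can be
partitioned into $D+O(D^{2/3}\log^4D)$ classes of pairwise disjoint sets.
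\end{theorem}

\begin{theorem}\label{almost}
If $W$ is large and $|W_1|=|W_2|=|W_3|$, then there are disjoint triples in $W$
which cover all but $O(n^{4/5}\log^4n)$ of its points.
\end{theorem}

\begin{proof}
Let $m=|W_1|$, $\delta=n^{-1/5}$ and $h=\lceil\delta n\rceil$. We first find a
set $I$ of at least $m-4h$ vectors in $\{h,\dots,m\}^3$, each of which is
$\delta$-rich, and no two of which agree in any position.

If $\kappa=1/4$, let $t=\lfloor m/3\rfloor$. Take the vectors
$(i,\,t+i,\,3t+1-i)$ for $h\leq i\leq t$, together with their cyclic shifts.
Each has two entries with sum $4t+1\geq 4m/3-2\geq(1+\delta)n$. If instead
$3\kappa=1-2/q$, let $t=\lfloor(m-1)/2\rfloor$. Add $t+1$ to every entry
in~\eqref{magic}, and discard the vectors having an entry less than $h$. Each
remaining vector has sum $3t+3\geq 3m/2\geq(1+1/q+\delta)n$. In both cases we
obtain a suitable $I$.

Now let $D=\lfloor\delta^2n/5\rfloor$. With a variable $x_e$ for each triple
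$e\subseteq W$, consider the linear programme which maximises $\sum_e x_e$
subject to
\[
0\leq x_e\leq 1\quad\text{for each }e,\qquad
\sum_{e\ni v}x_e\leq D\quad\text{for each }v\in W.
\]
By duality, its value is the minimum, over all $f:W\to[0,\infty)$, of
\begin{equation}\label{dual}
D\sum_{v\in W}f(v)+\sum_e\max\Big\{0,\ 1-\sum_{v\in e}f(v)\Big\}.
\end{equation}
We claim that this is at least $D|I|$. Given $f$, list each of $W_1,W_2,W_3$ in
non-decreasing order of $f$. For $(i,j,l)\in I$, let $\sigma(i,j,l)$ be the sum
of the values of $f$ at the $i$th point of $W_1$, the $j$th point of $W_2$ and
the $l$th point of $W_3$. Let $\sigma$ be the least of these sums, attained at
$(i,j,l)$ say.

As no two vectors of $I$ agree in any position, the first term of~\eqref{dual}
is at least $D|I|\sigma$. This proves the claim if $\sigma\geq 1$, so suppose
that $\sigma<1$. By Lemma~\ref{rich}, the first $i$, $j$ and $l$ points of the
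three lists contain at least $\delta^2n^2/5\geq D|I|$ triples. On each of these
$f$ has sum at most $\sigma$. So the second term of~\eqref{dual} is at least
$D|I|(1-\sigma)$, and the claim follows.

Take an optimal solution which is a vertex of the feasible polytope. Apart from
the bounds on the variables there are only $3m$ constraints, so at most $3m$ of
the $x_e$ lie strictly between $0$ and $1$. Hence at least $D|I|-3n$ triples
have $x_e=1$, and each point lies in at most $D$ of these. By Theorem~\ref{mr},
they include at least
\[
\frac{D|I|-3n}{D+O(D^{2/3}\log^4D)}\geq m-O(n^{4/5}\log^4n)
\]
pairwise disjoint triples.
\end{proof}

\section{How to absorb the remaining points via trades}\label{sec:absorb}

Our basic trade exchanges one pair of points for another with the same sum.

\begin{lemma}\label{switch}
Let $W$ be large and let $i\neq j$. Suppose that $x,x'\in G_i$ and
$y,y'\in G_j$ are four distinct points with $x+y=x'+y'$. Then there is a set
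$Q\subseteq W\setminus\{x,x',y,y'\}$ of size $O(\eps^{-2})$ such that
$Q\cup\{x,y\}$ and $Q\cup\{x',y'\}$ are both matchable.
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$ and $j=2$. Put $d=x'-x=y-y'\neq 0$ and
\[
A=\{a\in W_1\mid a+d\in W_1\},\qquad B=\{b\in W_2\mid b+d\in W_2\}.
\]
Then $|A|,|B|\geq(1-2\kappa+2\eps)n$. For $a\in G_1$ and $b\in G_2$, let
$c(a,b)$ be the point $-a-b-d$ of $G_3$. Say that $a$ and $b$ are {\em
adjacent} if $c(a,b)\in W_3$. At most $(\kappa-\eps)n$ points of $G_3$ lie
outside $W$, and $\kappa<1/3$. So every point of $G_1$ has at least $3\eps n$
neighbours in $B$, and every point of $G_2$ has at least $3\eps n$ neighbours
in $A$.

Let $\eta=\eps^2/80$. We claim that if $A\cup B$ is partitioned into sets $E$
and $F$, each of size at least $\eps n$, then at least $4\eta n^2$ adjacent
pairs join $E$ to $F$. Interchanging $E$ and $F$ if necessary, we may assume
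that
\[
|E_1|+|F_2|\geq(1-2\kappa+2\eps)n.
\]
If $|E_1|<\eps n/2$, then $|E_2|>\eps n/2$ and each point of $E_2$ has at least
$2\eps n$ neighbours in $F_1$, which is enough. The case $|F_2|<\eps n/2$ is
similar. In the remaining case the numbers $|E_1|,|F_2|,|W_3|$ are
$(\eps/2)$-rich. Indeed, if $\kappa=1/4$ then
$\max\{|E_1|,|F_2|\}+|W_3|\geq(1+2\eps)n$, and otherwise the three numbers sum
to at least $(2-3\kappa+3\eps)n=(1+2/q+3\eps)n$. Lemma~\ref{rich}, applied to
$E_1$, $F_2$ and $W_3+d$, now gives the claim.

Let $E^{(1)}$ be the set of neighbours of $x$ in $B$. Form $E^{(s+1)}$ by
adding to $E^{(s)}$ every point of $A\cup B$ which has at least $\eta n$
neighbours in $E^{(s)}$. Suppose that at least $\eps n$ points of $A\cup B$ lie
outside $E^{(s)}$. Those which are not added account for at most $2\eta n^2$ of
the pairs in the claim, so at least $2\eta n$ points are added. Hence, for some
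$s\leq 1+1/\eta$, fewer than $\eps n$ points of $A\cup B$ lie outside
$E^{(s)}$. In particular $y'$ has at least $\eta n$ neighbours in $E^{(s)}$.

Define the {\em level} of $v\in E^{(s)}$ to be the least $t$ with
$v\in E^{(t)}$. Starting from $y'$, step to a neighbour in $E^{(s)}$. Then
repeatedly step to a neighbour of lower level until level $1$ is reached, and
finally step to $x$. Read backwards, this gives a path
\[
x=a_0,\ b_1,\ a_1,\ \dots,\ a_{r-1},\ b_r=y'
\]
with $r=O(1/\eta)$. Let $Q$ consist of $v$ and $v+d$ for each inner vertex $v$,
together with $c(a,b)$ for each edge $ab$ of the path. Then $Q\subseteq W$.

We can ensure that the points just listed are distinct, and different from
$x,x',y,y'$. Each inner vertex $v$ is selected from at least $\eta n$
candidates. It determines the new points $v$, $v+d$, the point $c(\cdot,\cdot)$
of the edge just traversed and, if $v$ has level $1$, the point $c(x,v)$. Each
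of these is an injective function of $v$, so only $O(1/\eta)=o(\eta n)$
candidates repeat an earlier point. The new points differ from each other
because $d\neq 0$ and the preceding vertex is not $x$.

Each edge $ab$ gives two triples, $\{a,b+d,c(a,b)\}$ and $\{a+d,b,c(a,b)\}$.
Choosing the first on every edge $a_{t-1}b_t$ and the second on every edge
$a_tb_t$, we partition $Q\cup\{x,y\}$. The opposite choice partitions
$Q\cup\{x',y'\}$.
\end{proof}

For the rest of this section, fix a set $V$ of points with
$|V_i|\geq(1-\kappa+2\eps)n$ for each $i$. Thus $V$ is still large after any
$\eps n$ points are deleted.

\begin{lemma}\label{gadget}
Let $U$ be a set of at most $\eps n/2$ points, and let $S\subseteq U$ be
balanced, with $|S|\leq\sqrt n$. Then there is a set $Q\subseteq V\setminus U$
of size $O(\eps^{-2}|S|)$ such that $Q$ and $Q\cup S$ are both matchable.
\end{lemma}

\begin{proof}
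If $|S|\leq 3$ then $S$ is empty or a triple, and we take $Q=\emptyset$.
Otherwise we reduce to a balanced set of size $|S|-3$ using $O(\eps^{-2})$ new
points, and repeat. The whole process uses $O(\eps^{-2}|S|)=o(\eps n)$ points.
So the set $W$ of points of $V\setminus U$ not yet used is large at every
stage.

Choose six points $x_1,x_2\in S_1$, $y_1,y_2\in S_2$, $z_1,z_2\in S_3$, and
call this set $X$. For $x\in G_1$, $y\in G_2$ and $z\in G_3$, define
\[
y'=x_1+y_2-x\in G_2,\quad z'=y_1+z_2-y\in G_3,\quad x'=z_1+x_2-z\in G_1.
\]
Consider the sets $\{x\in W_1\mid y'\in W_2\}$, $\{y\in W_2\mid z'\in W_3\}$ and
$\{z\in W_3\mid x'\in W_1\}$. Each has size at least $(1-2\kappa+2\eps)n$. If
$\kappa=1/4$, any two of the sizes sum to at least $(1+4\eps)n$; otherwise all
three sum to at least $(1+4/q+6\eps)n$. By Lemma~\ref{rich}, the three sets
contain at least $\eps^2n^2/5$ triples $\{x,y,z\}$. The equation $x=x'$ fixes
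$x+z$ and hence $y$, so it holds for at most $n$ triples. The same applies to
$y=y'$ and to $z=z'$. We may therefore choose a triple for which
$Y=\{x,y,z,x',y',z'\}$ has six distinct points.

Apply Lemma~\ref{switch} three times, with new points each time, to exchange
$\{x_1,y_2\}$ with $\{x,y'\}$, $\{y_1,z_2\}$ with $\{y,z'\}$, and $\{z_1,x_2\}$
with $\{z,x'\}$. We obtain a set $Q^*$ for which $Q^*\cup X$ and $Q^*\cup Y$
are matchable. The set $S'=(S\setminus X)\cup\{x',y',z'\}$ is balanced and has
size $|S|-3$. Let $Q'$ be the set obtained by continuing the process with $S'$.
Then $Q=(Q^*\cup Y)\cup Q'$ is matchable, and so is
\[
Q\cup S=(Q^*\cup X)\cup\{x,y,z\}\cup(Q'\cup S').\qedhere
\]
\end{proof}

There are too many balanced sets to provide each with its own $Q$. We instead
break them up using binary expansions. Give a point $g$ the {\em weight}
$(g,1,0)$, $(g,0,1)$ or $(g,-1,-1)$ in $G\times\Z^2$, according as it lies in
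$G_1$, $G_2$ or $G_3$. The weight of a set is the sum of the weights of its
points, so a set is balanced exactly when its weight is zero.

Write $G=\Z_{n_1}\times\dots\times\Z_{n_s}$ with each $n_j\geq 2$. Let $g_j$ be
the standard generator of the $j$th factor, and let
$\ell_j=\lfloor\log_2n_j\rfloor$. List the weights
\[
(2^ig_j,0,0)\quad(1\leq j\leq s,\ 0\leq i\leq\ell_j),\qquad(0,1,0),\qquad(0,0,1)
\]
as $\gamma_1,\dots,\gamma_L$, where $L=O(\log n)$. For ${\bf c}\in\Z^L$ put
$\phi({\bf c})=\sum_h c_h\gamma_h$, and let ${\bf e}_{j,i}$ be the unit vector
corresponding to $(2^ig_j,0,0)$.

Write the $j$th coordinate of a point $v$ as an integer in $[0,n_j)$. The
binary digits of these integers, followed by the last two entries of the weight
of $v$, form a vector ${\bf c}(v)\in\{-1,0,1\}^L$ whose image under $\phi$ is
the weight of $v$. The {\em relations} are the vectors
\[
2{\bf e}_{j,i}-{\bf e}_{j,i+1}\quad(0\leq i<\ell_j)
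\qquad\text{and}\qquad
{\bf b}_j=\sum_i b_{j,i}{\bf e}_{j,i},
\]
where $n_j=\sum_i b_{j,i}2^i$ in binary. They lie in the kernel of $\phi$, and
the absolute values of all their entries sum to $O(\log n)$.

\begin{lemma}\label{carry}
If $T$ is balanced and $|T|\leq N$, then $\sum_{v\in T}{\bf c}(v)$ is an
integer combination of the relations in which every coefficient has absolute
value at most $N$.
\end{lemma}

\begin{proof}
The last two entries of the sum are zero. Fix $j$, and let $c_i$ be the
coefficient of ${\bf e}_{j,i}$, so that $0\leq c_i\leq N$. As $T$ is balanced,
$\sum_i c_i2^i=tn_j$ for an integer $t$ with $0\leq t\leq N$. Put
$c_i'=c_i-tb_{j,i}$. Then $|c_i'|\leq N$ and $\sum_i c_i'2^i=0$. Define
\[
u_i=2^{-i-1}\sum_{h\leq i}c_h'2^h=-2^{-i-1}\sum_{h>i}c_h'2^h .
\]
The first expression shows that $|u_i|\leq N$, and the second that $u_i$ is an
integer. Also $u_{-1}=u_{\ell_j}=0$ and $c_i'=2u_i-u_{i-1}$. Hence
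\[
\sum_i c_i{\bf e}_{j,i}
=t{\bf b}_j+\sum_{0\leq i<\ell_j}u_i(2{\bf e}_{j,i}-{\bf e}_{j,i+1}).\qedhere
\]
\end{proof}

To pair off sets of opposite weight we use {\em superconcentrators}
(see~\cite{valiant} and~\cite{pip}).

\begin{theorem}[Valiant]\label{super}
For each $M\geq 1$ there is a directed graph with $O(M)$ vertices and arcs,
having $M$ input vertices and $M$ output vertices, in which any set of inputs
can be joined to any equally large set of outputs by vertex-disjoint directed
paths.
\end{theorem}

\begin{theorem}\label{absorber}
Let $R\subseteq V$ with $|R|\leq 4n^{11/12}$. Then there is a set
$Z\subseteq V\setminus R$ of size $O(n^{29/30}\log n)$ such that
$(Z\cup R)\setminus T$ is matchable for every balanced $T\subseteq R$.
\end{theorem}

\begin{proof}
Put $N=\lfloor 4n^{11/12}\rfloor$. All points below are chosen from $V$,
avoiding $R$ and all earlier choices. Including $R$, we will use
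\[
O(\eps^{-2}N\log n)=O(n^{29/30}\log n)=o(\eps n)
\]
points in total, so the unused part of $V$ is always large.

A {\em block} is a set of at most seven points with weight $\pm\gamma_h$ for
some $h$. A new block of any such weight $(g,\alpha,\beta)$ can always be
found. We take $2+\alpha$, $2+\beta$ and $2$ points from $G_1$, $G_2$ and $G_3$
respectively. All are chosen freely, except for a last point of $G_1$ and a
last point of $G_2$. These two must have a prescribed sum, which is possible
since more than half of each of $G_1$ and $G_2$ is available.

A {\em bundle} for ${\bf c}\in\Z^L$ is a collection of disjoint blocks
containing, for each $h$, exactly $|c_h|$ blocks with the label $(h,\pm)$ and
the weight $\pm\gamma_h$, the sign being that of $c_h$. Its union has weight
$\phi({\bf c})$. For each $v\in R$ choose a bundle for $-{\bf c}(v)$, and let
$J_v$ be its union. For each relation ${\bf r}$ choose $N$ bundles for
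${\bf r}$ and $N$ bundles for $-{\bf r}$. This takes $O(N\log n)$ blocks.

For each $h$, take a graph from Theorem~\ref{super} with $M$ equal to the
number of blocks labelled $(h,+)$ or $(h,-)$. (If $M=0$ no graph is needed.)
Assign the blocks labelled $(h,+)$ to distinct inputs, and those labelled
$(h,-)$ to distinct outputs. For each vertex $u$ of the graph, choose two
further, unlabelled, blocks $B_u^+$ and $B_u^-$ of weights $\gamma_h$ and
$-\gamma_h$. Let $\mathcal F$ consist of the following sets:
\begin{enumerate}
\item[(a)] $\{v\}\cup J_v$, for each $v\in R$;
\item[(b)] the union of each bundle chosen for a relation or its negative;
\item[(c)] $B_u^+\cup B_u^-$ for each vertex $u$, and $B_u^+\cup B_{u'}^-$ for
each arc from $u$ to $u'$;
\item[(d)] $B\cup B_u^-$ for each block $B$ assigned to an input $u$, and
$B_u^+\cup B$ for each block $B$ assigned to an output $u$.
\end{enumerate}
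Each $S\in\mathcal F$ is balanced and has size $O(\log n)$, and these sizes sum
to $O(N\log n)$. By Lemma~\ref{gadget} we can choose, for each
$S\in\mathcal F$ in turn, a set $Q_S$ of $O(\eps^{-2}|S|)$ new points such that
$Q_S$ and $Q_S\cup S$ are matchable. Let $Z$ be the union of all the blocks and
all the sets $Q_S$. It has the required size.

Let $T\subseteq R$ be balanced. It is enough to partition the union of
$R\setminus T$ and all the blocks into members of $\mathcal F$. For then
$(Z\cup R)\setminus T$ is the disjoint union of the sets $Q_S\cup S$ with $S$
in the partition and the sets $Q_S$ with $S$ not in the partition.

Mark the bundles belonging to the points of $T$. By Lemma~\ref{carry}, we can
also mark some of the bundles in (b) so that the vectors of all the marked
bundles sum to zero. The sets of types (a) and (b) with unmarked bundles cover
$R\setminus T$ and the blocks of those bundles.

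For each $h$, the marked bundles contain equally many blocks labelled $(h,+)$
and $(h,-)$. Join the corresponding inputs and outputs by vertex-disjoint
paths. If $u_1,\dots,u_t$ is such a path, with $B$ assigned to $u_1$ and $B'$
to $u_t$, use the sets
\[
B\cup B_{u_1}^-,\quad B_{u_1}^+\cup B_{u_2}^-,\quad\dots,\quad
B_{u_{t-1}}^+\cup B_{u_t}^-,\quad B_{u_t}^+\cup B'.
\]
For each vertex $u$ on none of the paths, use $B_u^+\cup B_u^-$. Every block
has now been used exactly once.
\end{proof}

\section{Completing sets of cyclic transversals}\label{sec:complete}

We first combine the last two sections in an arbitrary abelian group. The
corresponding case of~\cite[Theorem~1.1]{mp} requires $V$ to omit at most
$n/(\log n)^K$ points.

\begin{theorem}\label{group}
There is an absolute constant $n_0$ with the following property. If $G$ is an
abelian group of order $n\geq n_0$, then every balanced set $V$ with
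$|V_1|\geq(1-\kappa)n+n^{39/40}$ is matchable.
\end{theorem}

\begin{proof}
Since $n^{39/40}=2\eps n$, the results of Section~\ref{sec:absorb} apply to
$V$. Each point $v\in V$ lies in at least $(1-2\kappa)n>n/3$ triples within
$V$, and these meet only in $v$. Form $R$ by including each point of $V$
independently with probability $n^{-1/12}$. By Chernoff's inequality and a
union bound, there is an outcome in which $|R|\leq 4n^{11/12}$ and every
$v\in V$ lies in at least $n^{5/6}/4$ triples whose other two points are in
$R$. Fix such an $R$, and let $Z$ be given by Theorem~\ref{absorber}.

Taking $T=\emptyset$ shows that $Z\cup R$ is matchable. So
$W=V\setminus(Z\cup R)$ is balanced, and it is large because
$|Z\cup R|=o(\eps n)$. By Theorem~\ref{almost} there is a set $X\subseteq W$ of
size $O(n^{4/5}\log^4n)$ such that $W\setminus X$ is matchable. Then $X$ is
balanced.

Cover the points of $X$ one at a time by disjoint triples, each having its
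other two points in $R$. At each step the points of $R$ already used exclude at
most $2|X|<n^{5/6}/4$ of the candidates, so this is possible. Let $T$ be the
set of points of $R$ which are used. As $X\cup T$ is matchable and $X$ is
balanced, $T$ is balanced. Thus $V$ is the disjoint union of the three
matchable sets $W\setminus X$, $X\cup T$ and $(Z\cup R)\setminus T$.
\end{proof}

Our main result follows at once from Theorem~\ref{group} and
Lemma~\ref{equiv}.

\begin{theorem}\label{main}
Let $n\geq n_0$ be odd, with least prime divisor $q$. Let
\[
P=\{(i,c_j+i,s_j+i)\mid 0\leq i<n,\ 1\leq j\leq k\}
\]
be a partial latin square of order $n$. If
\[
k\leq\max\left\{\frac n4,\ \frac n3-\frac{2n}{3q}\right\}-n^{39/40},
\]
then $P$ completes to a diagonally cyclic latin square. In particular, this
holds when $n$ is prime and $k\leq(n-2)/3-n^{39/40}$.
\end{theorem}

\section{Sets of cyclic transversals which do not complete}\label{sec:counter}

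We return to $G=\Z_n$, now for any odd $n$. Both arguments below assign real
values to the points and sum them over a supposed completion, as is done for
the queens problem in~\cite{gms}.

The first shows that the bound for primes in Theorem~\ref{main} is optimal
apart from the term $n^{39/40}$ and an additive constant. The obstruction near
$n/3$ was known to Gr\"uttm\"uller~\cite{gr}; we include a proof for
convenience.

\begin{lemma}\label{third}
If $n$ and $k$ are odd and $n/3<k<n$, then some partial latin square of order
$n$ made up of $k$ cyclic transversals has no cyclic completion.
\end{lemma}

\begin{proof}
Take the triples~\eqref{magic} modulo $n$, with $k=2t+1$. Let $\|x\|$ be the
distance from $x$ to the nearest multiple of $n$. The three distances between
three points on a cycle of length $n$ sum to at most $n$, so every triple has
$\|x\|+\|y\|+\|z\|\leq n$. The sum of $\|\cdot\|$ over the uncovered points is
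$3(n^2-k^2)/4$. If these points formed $n-k$ triples, we would have
$3(n^2-k^2)/4\leq n(n-k)$, that is, $3k\leq n$.
\end{proof}

When $5$ divides $n$, fewer transversals suffice.

\begin{theorem}\label{counter}
Let $n=10t+5$ with $t\geq 2$, and let $k=3t+3=3(n+5)/10$. Then some partial
latin square of order $n$ made up of $k$ cyclic transversals has no cyclic
completion. For $t\geq 3$ we have $n\geq 3k-1$, contrary to Gr\"uttm\"uller's
conjecture.
\end{theorem}

\begin{proof}
Give each point a value $f$ according to its residue modulo $5$:
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{residue} & 0 & 1 & 2 & 3 & 4\\ \hline
f & 0 & -2 & 1 & 4 & 2\\ \hline
\end{array}
\]
(Up to translation and scaling, this is one of Gomory's cutting-plane
functions~\cite{gomory}.) The value of a set of points is the sum of the values
of its members. Up to order, a triple has one of seven patterns of residues:
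\[
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
\text{residues} & 000 & 014 & 113 & 122 & 023 & 244 & 334\\ \hline
\text{value} & 0 & 0 & 0 & 0 & 5 & 5 & 10\\ \hline
\end{array}
\]
No triple has negative value, and the set of all $3n$ points has value
$3n=30t+15$. By Lemma~\ref{equiv}, it is enough to find $3t+3$ disjoint triples
whose total value exceeds $30t+15$.

Put $a_i=3+5i$ for $0\leq i\leq 2t$, and take the triples
\[
\begin{array}{ll}
(a_i,\ a_i,\ -2a_i), & 0\leq i\leq t,\\[2pt]
(a_i,\ -2a_i,\ a_i), & t<i\leq 2t,\\[2pt]
(-a_i-a_{i-t},\ a_i,\ a_{i-t}), & t<i\leq 2t.
\end{array}
\]
Each has pattern $334$. In any one position, the entries with residue $3$ have
distinct subscripts. The entries with residue $4$ in that position all come
from the same line of the display, and they decrease by $10$ as $i$ increases
by $1$. Since $10$ has order $2t+1$ in $\Z_n$, they too are distinct. So we
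have $3t+1$ disjoint triples, of total value $30t+10$.

At least $t\geq 2$ points with residue $4$ are unused in each of $G_2$ and
$G_3$. Choose two such points $y,y'\in G_2$ and two such points $z,z'\in G_3$.
As $n$ is odd, we cannot have both $y+z=y'+z'$ and $y+z'=y'+z$, so we may assume
that $y+z\neq y'+z'$. Add the triples $(-y-z,y,z)$ and $(-y'-z',y',z')$. Their
first entries are distinct and have residue $2$, so they are unused. Each of
the two triples has value $5$, which brings the total to $30t+20$.
\end{proof}

\begin{corollary}
For $k\geq 9$,
\[
10\lfloor k/3\rfloor-3\leq C(k)\leq 4k+O(k^{39/40}).
\]
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{main}. For the lower bound, apply
Theorem~\ref{counter} with $t=\lfloor k/3\rfloor-1$. Given $j<n/2$ disjoint
triples, any uncovered point lies in at least $n-2j>0$ triples disjoint from
them. As $k-1\leq 3t+4<n/2$, the example extends to $k$ disjoint triples, and
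it still has no cyclic completion. Since $C(k)$ is odd, $C(k)\geq 10t+7$.
\end{proof}

\section{Case $n=35$}

The table below gives the construction of Theorem~\ref{counter} for $t=3$. Each
column describes the cyclic transversal generated by symbol $s$ in cell
$(0,c)$, together with the value of its triple $(c,s-c,-s)$.
\[
\begin{array}{|c|cccccccccccc|}
\hline
c   & 3 & 8 & 13 & 18 & 23 & 28 & 33 & 4 & 29 & 19 & 22 & 2\\
s   & 6 & 16 & 26 & 1 & 12 & 7 & 2 & 27 & 22 & 17 & 31 & 21\\
s-c & 3 & 8 & 13 & 18 & 24 & 14 & 4 & 23 & 28 & 33 & 9 & 19\\ \hline
\text{value} & 10 & 10 & 10 & 10 & 10 & 10 & 10 & 10 & 10 & 10 & 5 & 5\\ \hline
\end{array}
\]
None of the first three rows contains a repeat, so these $k=12$ transversals
form a partial latin square of order $35=3k-1$. Their values sum to $110$,
whereas the non-negative values of all $35$ transversals in a cyclic completion
would sum to $105$.

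\begin{thebibliography}{99}

\bibitem{ablp}
Jack Allsop, Candida Bowtell, Thomas Lesgourgues, and Kalina Petrova.
\newblock Improved bounds on completion of partial Latin squares.
\newblock arXiv:2609.37877, 2026.

\bibitem{alhe}
Brian Alspach and Katherine Heinrich.
\newblock Matching designs.
\newblock {\em Australas. J. Combin.}, 2:39--55, 1990.

\bibitem{chn}
Nicholas~J. Cavenagh, Carlo H\"am\"al\"ainen, and Adrian~M. Nelson.
\newblock On completing three cyclically generated transversals to a latin
square.
\newblock {\em Finite Fields Appl.}, 15:294--303, 2009.
\newblock arXiv:0712.0233.

\bibitem{dp}
Michelle Delcourt and Luke Postle.
\newblock Refined absorption: a new proof of the existence conjecture.
\newblock arXiv:2402.17855, 2024.

\bibitem{gms}
Stefan Glock, David Munh\'a Correia, and Benny Sudakov.
\newblock The $n$-queens completion problem.
\newblock {\em Res. Math. Sci.}, 9:41, 2022.

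\bibitem{gomory}
Ralph~E. Gomory.
\newblock Some polyhedra related to combinatorial problems.
\newblock {\em Linear Algebra Appl.}, 2:451--558, 1969.

\bibitem{greenruzsa}
Ben Green and Imre~Z. Ruzsa.
\newblock Sum-free sets in abelian groups.
\newblock {\em Israel J. Math.}, 147:157--188, 2005.

\bibitem{gr}
Martin Gr\"uttm\"uller.
\newblock Completing partial Latin squares with two cyclically generated
prescribed diagonals.
\newblock {\em J. Combin. Theory Ser. A}, 103(2):349--362, 2003.

\bibitem{kahn}
Jeff Kahn.
\newblock A linear programming perspective on the Frankl--R\"odl--Pippenger
theorem.
\newblock {\em Random Structures Algorithms}, 8:149--157, 1996.

\bibitem{kms}
Jaromy Kuhl, Donald McGinn, and Michael~W. Schroeder.
\newblock Completing partial transversals of Cayley tables of Abelian groups.
\newblock {\em Electron. J. Combin.}, 28(3):P3.60, 2021.

\bibitem{klop}
Daniela K\"uhn, John Lapinskas, Deryk Osthus, and Viresh Patel.
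\newblock Proof of a conjecture of Thomassen on Hamilton cycles in highly
connected tournaments.
\newblock {\em Proc. London Math. Soc.}, 109:733--762, 2014.

\bibitem{mr}
Michael Molloy and Bruce Reed.
\newblock Near-optimal list colorings.
\newblock {\em Random Structures Algorithms}, 17:376--402, 2000.

\bibitem{mp}
Alp M\"uyesser and Alexey Pokrovskiy.
\newblock A random Hall--Paige conjecture.
\newblock {\em Invent. Math.}, 2025.
\newblock arXiv:2204.09666.

\bibitem{pip}
Nicholas Pippenger.
\newblock Superconcentrators.
\newblock {\em SIAM J. Comput.}, 6:298--304, 1977.

\bibitem{rrs}
Vojt\v{e}ch R\"odl, Andrzej Ruci\'nski, and Endre Szemer\'edi.
\newblock A Dirac-type theorem for 3-uniform hypergraphs.
\newblock {\em Combin. Probab. Comput.}, 15:229--251, 2006.

\bibitem{valiant}
Leslie~G. Valiant.
\newblock Graph-theoretic properties in computational complexity.
\newblock {\em J. Comput. System Sci.}, 13:278--285, 1976.

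\end{thebibliography}

\end{document}
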